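\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Cof}{\mathrm{Cof}}
\newcommand{\col}{\mathrm{Col}}
\newcommand{\List}{\mathrm{List}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\FRP}{\mathsf{FRP}}
\newcommand{\Ref}{\mathsf{R}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MAp}{\mathsf{MA}^+(\sigma\text{-closed})}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\rest}{{\restriction}}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\bbP}{\mathbb{P}}
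\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}

\title[List-chromatic reflection and SCH]{Reflection for the list-chromatic number does not imply the singular cardinal hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{List-chromatic number; Coloring number; Reflection principle; Singular cardinal hypothesis}
\subjclass[2020]{03E35, 03E05, 05C15, 05C63}

\begin{document}

\begin{abstract}
The principle $\RP(\List)$ says that every graph of uncountable list-chromatic number has a subgraph of size $\om_1$ of uncountable list-chromatic number. Usuba asked whether it implies the singular cardinal hypothesis, as the corresponding principle for the coloring number does. We show that it does not: relative to large cardinals, $\RP(\List)$ is consistent with $2^{\aleph_0}=\aleph_1$ and $\aleph_\om^{\aleph_0}=\aleph_{\om+2}$. This follows from a general theorem which restores $\RP(\List)$ after any one of a wide class of forcings, without adding countable sequences or changing cofinalities.
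\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are simple and undirected, and a graph is denoted by the same letter as its vertex set. A coloring is \emph{good} if adjacent vertices receive different colors.

\begin{define}
Let $X$ be a graph.
\begin{enumerate}
\item An \emph{$\om$-assignment} of $X$ is a function $F$ which gives each vertex a countably infinite set of colors. We write $\List(X)\le\om$ if for every $\om$-assignment $F$ there is a good coloring $f$ with $f(v)\in F(v)$ for all $v\in X$.
\item We write $\col(X)\le\om$ if $X$ has a well-ordering in which each vertex has finitely many earlier neighbors.
\item $\RP(\List,\la)$ states that if $|X|\le\la$ and $\List(Y)\le\om$ for all subgraphs $Y$ of size $\le\om_1$, then $\List(X)\le\om$. $\RP(\List)$ states this for all $\la$. $\RP(\col)$ is defined in the same way from the coloring number.
\end{enumerate}
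\end{define}

See Erd\H os--Hajnal \cite{EH} and Komj\'ath \cite{Komjath} for these two invariants.

Principles which reflect an uncountable invariant down to size $\om_1$ often decide the arithmetic of singular cardinals. The \emph{singular cardinal hypothesis} (SCH) is the statement that $\mu^{\cf(\mu)}=\mu^+$ for every singular $\mu>2^{\cf(\mu)}$. Todor\v cevi\'c \cite{Tod} derived SCH from Rado's conjecture, which is reflection for the chromatic number of interval graphs. $\RP(\col)$ is equivalent to the Fodor-type Reflection Principle $\FRP$ (\cite{FSSU}), and Fuchino and Rinot \cite{FR} derived SCH from $\FRP$.

Much less is known about $\RP(\List)$. Fuchino and Sakai \cite{FS} proved its consistency. Usuba \cite{Usuba} proved that it implies CH, and that neither of $\RP(\List)$ and $\RP(\col)$ implies the other. His model of $\RP(\List)+\neg\RP(\col)$ still satisfies SCH. As a test of whether $\RP(\List)$ has strong consequences, he asked whether it implies SCH (\cite[Section 6]{Usuba}). We answer this question negatively.

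\begin{thm}\label{main}
If $\ZFC+$``there are two supercompact cardinals'' is consistent, then so is
\[
\ZFC+\RP(\List)+2^{\aleph_0}=\aleph_1+\aleph_\om^{\aleph_0}=\aleph_{\om+2}.
\]
In particular, $\RP(\List)$ does not imply SCH.
\end{thm}

The way in which SCH is violated plays almost no role in the proof. What we show is that $\RP(\List)$ can be restored after any sufficiently mild forcing. The hypotheses of the next theorem hold when a supercompact cardinal is Levy collapsed to $\om_2$ over a model of GCH.

\begin{thm}\label{general}
Suppose GCH and $\MAp$. Let $\bbR$ be a poset such that:
\begin{enumerate}
\item $\bbR$ forces CH.
\item $\bbR$ preserves stationary subsets of $\om_1$.
\item Ordinals of uncountable cofinality keep uncountable cofinality in $V^{\bbR}$.
\end{enumerate}
Then in $V^{\bbR}$ there is a $\sigma$-Baire, $\om_2$-c.c.\ poset which forces $\RP(\List)$.
\end{thm}

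The second forcing changes neither cofinalities nor countable sequences. Hence $\RP(\List)$ is compatible with every square sequence and every value of $\mu^{\aleph_0}$ that such an $\bbR$ can produce (Corollary \ref{more}).

One ingredient is the following local result. Usuba \cite[Theorem 1.5]{Usuba} obtained it from GCH and the approachability property at singular cardinals of countable cofinality. We need it in models where SCH fails.

\begin{thm}\label{local}
Suppose CH. For every cardinal $\la$ there is a $\sigma$-Baire, $\om_2$-c.c.\ poset which forces $\RP(\List,\la)$.
\end{thm}

Each step of our iteration is a variant of the poset of \cite[Section 5]{Usuba}. The idea of analyzing it through a countable model and a model of size $\om_1$ also comes from there, and Shelah \cite{Sh1052} used a related poset for uncountable lists. Usuba's poset applies to graphs of coloring number at most $\om_1$. We remove this restriction by means of an amalgamation lemma.

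The other ingredient deals with the graphs which are too large for the iteration to color. In \cite{Usuba} this is done by lifting a supercompactness embedding through the whole forcing. In our model $\FRP$ fails at an arbitrarily prescribed place, so we argue differently. We prove a combinatorial reflection lemma in the ground model and carry it through both forcings.

Reflection has been combined with the failure of SCH before. Ben-Neria, Hayut and Unger \cite{BHU} and Poveda, Rinot and Sinapova \cite{PRS} obtained stationary reflection at $\mu^+$ for a singular strong limit $\mu$ with $2^\mu>\mu^+$. Those results concern one cardinal, whereas $\RP(\List)$ concerns all of them. On the other hand, $\aleph_\om$ is not a strong limit in our model. This is unavoidable in Theorem \ref{main}: $\RP(\List)$ implies that $2^{\aleph_\om}\ne\aleph_{\om+2}$ if $\aleph_\om$ is a strong limit (Proposition \ref{stronglimit}). We do not settle whether $\RP(\List)$ implies the weaker form of SCH which speaks only of strong limit cardinals.

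Section \ref{pre} collects the facts we use. In Section \ref{iter} we construct the iteration and prove Theorem \ref{local}. In Section \ref{refl} we prove reflection at large regular cardinals of the extension. Theorems \ref{main} and \ref{general} are proved in Section \ref{final}.

\section{Preliminaries}\label{pre}

$\Cof(\om)$ is the class of ordinals of cofinality $\om$. A \emph{filtration} of an infinite set $A$ is an increasing continuous sequence of sets of size $<|A|$ with union $A$. A poset is \emph{$\sigma$-Baire} if countable intersections of dense open sets are dense. Such a poset adds no countable sequences of ground model elements.

\begin{define}
Let $X$ be a graph.
\begin{enumerate}
\item $A\subseteq X$ is \emph{closed} in $X$ if every $v\in X\setminus A$ has only finitely many neighbors in $A$.
\item $X$ is \emph{$\aleph_2$-free} if $\col(Y)\le\om$ for every subgraph $Y$ of size $\le\om_1$.
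\end{enumerate}
\end{define}

The union of two closed sets is closed.

\begin{fact}[Erd\H os--Hajnal \cite{EH}; see {\cite[Section 2]{Usuba}}]\label{EH}
\begin{enumerate}
\item $\col(X)\le\om$ if and only if there is $h:X\to[X]^{<\om}$ such that $u\in h(v)$ or $v\in h(u)$ whenever $u$ and $v$ are adjacent.
\item Let $|X|=\om_1$ and let $\seq{X_\xi\mid\xi<\om_1}$ be a filtration of $X$. Then $\col(X)\le\om$ if and only if $X_\xi$ is closed in $X$ for club many $\xi$.
\end{enumerate}
\end{fact}

By (2), if $X$ is $\aleph_2$-free and $a\subseteq X$ is countable, then only countably many vertices have infinitely many neighbors in $a$.

\begin{fact}[Usuba {\cite[Corollary 3.4, Lemma 3.5, Theorem 1.3]{Usuba}}]\label{U}
\begin{enumerate}
\item Suppose $\diamondsuit(S)$ holds for all stationary $S\subseteq\om_1$. If $|X|=\om_1$ and $\List(X)\le\om$, then $\col(X)\le\om$.
\item If $X$ has a filtration by closed sets $X_\alpha$ with $\List(X_\alpha)\le\om$, then $\List(X)\le\om$.
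\item Suppose $|X|$ is singular and $2^\rho=\rho^+$ for club many cardinals $\rho<|X|$. If $\List(Y)\le\om$ for all subgraphs $Y$ of size $<|X|$, then $\List(X)\le\om$.
\end{enumerate}
\end{fact}

We use Fodor-type reflection in the following form.

\begin{define}
For regular $\la\ge\om_2$, $\Ref(\la)$ is this statement. Let $E\subseteq\la\cap\Cof(\om)$ be stationary, and let $a_\delta\subseteq\delta$ be countable for $\delta\in E$. Then there are an increasing continuous sequence $\seq{\delta_\xi\mid\xi<\om_1}$ and countable sets $b_\xi$ ($\xi<\om_1$) such that
\[
\Big\{\xi<\om_1\ \Big|\ \delta_\xi\in E\text{ and }a_{\delta_\xi}\subseteq\bigcup_{\zeta<\xi}b_\zeta\Big\}
\]
is stationary in $\om_1$.
\end{define}

\begin{lemma}\label{club}
Suppose $\Ref(\la)$, and let $X$ be an $\aleph_2$-free graph on $\la$. Then club many $\delta<\la$ are closed in $X$.
\end{lemma}
\begin{proof}
Suppose stationarily many ordinals are not closed. If stationarily many of them have uncountable cofinality, Fodor's lemma gives $\gamma<\la$ such that unboundedly many vertices have infinitely many neighbors in $\gamma$. Then no ordinal above $\gamma$ is closed. So in any case there is a stationary set $E\subseteq\Cof(\om)$ of non-closed ordinals.

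For $\delta\in E$, fix a vertex $v_\delta\ge\delta$ and a countably infinite set $a_\delta\subseteq\delta$ of its neighbors. Shrinking $E$, we may assume that the $v_\delta$ are distinct. Take $\delta_\xi$, $b_\xi$ and a stationary set $S\subseteq\om_1$ as in $\Ref(\la)$. The induced subgraph on $\bigcup_{\xi\in S}(a_{\delta_\xi}\cup\{v_{\delta_\xi}\})$ has size $\om_1$, so it carries a function $h$ as in Fact \ref{EH}(1).

For $\xi\in S$ choose $u_\xi\in a_{\delta_\xi}\setminus h(v_{\delta_\xi})$. Each $u_\xi$ lies in some $b_\zeta$ with $\zeta<\xi$. By Fodor's lemma there is $u$ with $u_\xi=u$ for uncountably many $\xi$. For all these $\xi$ we have $v_{\delta_\xi}\in h(u)$, although $h(u)$ is finite.
\end{proof}

$\MAp$ is the following axiom. Given a $\sigma$-closed poset, $\om_1$ many dense subsets, and a name $\dot S$ for a stationary subset of $\om_1$, there is a filter $G$ which meets the dense sets and for which $\{\xi\mid\exists q\in G\ (q\Vdash\xi\in\dot S)\}$ is stationary.

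\begin{fact}\label{MA}
\begin{enumerate}
\item \textup{(\cite{FMS})} The Levy collapse of a supercompact cardinal to $\om_2$ forces $\MAp$.
\item \textup{(\cite{Fetal})} $\MAp$ implies $\FRP$, and hence $\Ref(\la)$ for all regular $\la\ge\om_2$.
\end{enumerate}
\end{fact}

For the last clause, $\FRP$ provides $I\in[\la]^{\om_1}$ with $\sup I\notin I$ and $\cf(\sup I)=\om_1$ such that stationarily many $x\in[I]^\om$ satisfy $\sup x\in E$ and $a_{\sup x}\subseteq x$. Take a filtration $\seq{b_\xi\mid\xi<\om_1}$ of $I$ with increasing suprema, and put $\delta_\xi=\sup b_\xi$.

Let $M$ be a countable elementary submodel of a large $\calH_\chi$, and let $\bbQ\in M$ be a poset. A filter $g$ on $\bbQ\cap M$ is \emph{$(M,\bbQ)$-generic} if it meets every dense subset of $\bbQ$ which belongs to $M$. If $\bbQ_0$ is a suborder of $\bbQ$, a \emph{reduction} of $p\in\bbQ$ is a condition of $\bbQ_0$ all of whose extensions in $\bbQ_0$ are compatible with $p$. The following fact is standard; it is proved by forcing with the quotient over the transitive collapse of $M$.

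\begin{fact}\label{extend}
Let $\bbQ_0\in M$ be a complete suborder of $\bbQ$, and let $g$ be $(M,\bbQ_0)$-generic. If $p\in\bbQ\cap M$ has a reduction in $g$, then there is an $(M,\bbQ)$-generic filter which includes $g\cup\{p\}$.
\end{fact}

\section{An iteration adding good colorings}\label{iter}

In this section we assume CH and fix a cardinal $\nu\ge\om_1$. For a partial function $p$ on $\mathrm{ON}\times\nu$, let $p\rest\alpha$ be its restriction to $\alpha\times\nu$, and let $p_\alpha$ be the partial function $v\mapsto p(\alpha,v)$.

\begin{define}
A \emph{coloring iteration} of length $l$ is a sequence $\seq{\bbP_\beta,\dot X_\alpha,\dot F_\alpha\mid\beta\le l,\ \alpha<l}$ such that:
\begin{enumerate}
\item $\bbP_\alpha$ forces that $\dot X_\alpha$ is an $\aleph_2$-free graph on $\nu$ and that $\dot F_\alpha:\nu\to[\nu]^\om$.
\item $\bbP_\beta$ consists of the countable partial functions $p$ from $\beta\times\nu$ to $\nu$ such that for every $\alpha<\beta$, $p\rest\alpha$ belongs to $\bbP_\alpha$ and forces
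\begin{itemize}
\item[$(*)_\alpha$] $\dom(p_\alpha)$ is closed in $\dot X_\alpha$, and $p_\alpha$ is a good coloring of it with $p_\alpha(v)\in\dot F_\alpha(v)$ for all $v\in\dom(p_\alpha)$.
\end{itemize}
\item $p\le q$ if $p\supseteq q$.
\end{enumerate}
\end{define}

Fix such an iteration. An induction on coordinates gives the next lemma, which we will often use without mention.

\begin{lemma}\label{basic}
Let $\alpha\le\beta\le l$. If $p\in\bbP_\beta$, $q\in\bbP_\alpha$ and $q\le p\rest\alpha$, then $q\cup p\in\bbP_\beta$. So $\bbP_\alpha$ is a complete suborder of $\bbP_\beta$, and $p\rest\alpha$ is a reduction of $p$.
\end{lemma}

Fix sufficiently large regular cardinals $\theta<\chi$ with $\calH_\theta\in\calH_\chi$.

\begin{define}
\begin{enumerate}
\item $N\prec\calH_\theta$ is \emph{suitable} if $|N|=\om_1$, $[N]^\om\subseteq N$, and the iteration belongs to $N$.
\item Let $N$ be suitable. Let $M\prec\calH_\chi$ be countable and contain $N$, $\calH_\theta$ and the iteration. For $\beta\in M\cap N$ with $\beta\le l$, an \emph{$(M,N,\beta)$-generic filter} is an $(M,\bbP_\beta\cap N)$-generic filter $g$. We put $\bar g=\bigcup g$.
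\end{enumerate}
\end{define}

By CH, each element of $\calH_\theta$ belongs to a suitable model. We record three simple properties of an $(M,N,\beta)$-generic filter $g$.
\begin{itemize}
\item $g$ meets every dense subset $D$ of $\bbP_\beta$ with $D\in M\cap N$, since $D\cap N$ is dense in $\bbP_\beta\cap N$.
\item $\bar g\subseteq M\cap N$, and so $\bar g\in N$.
\item If $\alpha\in M\cap N\cap\beta$, then $g\cap\bbP_\alpha$ is $(M,N,\alpha)$-generic, with union $\bar g\rest\alpha$.
\end{itemize}
For a model $N_0$, let $p|N_0$ be the restriction of $p$ to $\dom(p)\cap N_0$.

The main point of the next lemma is the amalgamation property (3).

\begin{lemma}\label{key}
Let $\beta\le l$.
\begin{enumerate}
\item For $\alpha<\beta$ and $v<\nu$, the set of $p\in\bbP_\beta$ with $(\alpha,v)\in\dom(p)$ is dense.
\item If $g$ is $(M,N,\beta)$-generic, then $\bar g\in\bbP_\beta$ and
\[
\dom(\bar g)=(M\cap N\cap\beta)\times(M\cap N\cap\nu).
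\]
\item Let $g$ be $(M,N,\beta)$-generic, and let $N_0\in M\cap N$ be suitable with $\beta\in N_0$. If $q\in\bbP_\beta\cap N_0$ and $q\supseteq\bar g|N_0$, then $q\cup\bar g\in\bbP_\beta$.
\item $\bbP_\beta$ is $\sigma$-Baire and has the $\om_2$-c.c. For every suitable $N_0$ with $\beta\in N_0$, $\bbP_\beta\cap N_0$ is a complete suborder of $\bbP_\beta$.
\item If $\beta<l$ and $g$ is $(M,N,\beta)$-generic, then $\bar g$ forces that $M\cap N\cap\nu$ is closed in $\dot X_\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\beta$, so suppose the lemma holds for all $\alpha<\beta$. We begin with an observation.
\begin{itemize}
\item[$(\dagger)$] If $\alpha<\beta$ and $N_0\ni\alpha$ is suitable, then $\bbP_\alpha$ forces that $N_0\cap\nu$ is closed in $\dot X_\alpha$ and that $\dot F_\alpha(v)\subseteq N_0$ for all $v\in N_0\cap\nu$.
\end{itemize}
Indeed, every countable $a\subseteq N_0\cap\nu$ in the extension lies in $V$, and hence in $N_0$. It is forced that only countably many vertices have infinitely many neighbors in $a$. By the $\om_2$-c.c., all possible such vertices lie in one set of size $\le\om_1$. This set can be taken in $N_0$, and is then a subset of $N_0$. The same covering argument applies to $\dot F_\alpha(v)$.

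\smallskip
(1) Given $p\in\bbP_\beta$, take $M,N$ which contain $p,\alpha,v$, and an $(M,N,\alpha)$-generic $g$ with $p\rest\alpha\in g$. Let $A=M\cap N\cap\nu$. Then $\dom(p_\alpha)\cup\{v\}\subseteq A$, and $\bar g$ forces that both $A$ and $\dom(p_\alpha)$ are closed in $\dot X_\alpha$.

In the extension, list $A\setminus\dom(p_\alpha)$ in order type at most $\om$ and color its vertices one at a time from their lists. Each vertex has only finitely many neighbors which are already colored, so this extends $p_\alpha$ to a good coloring of $A$. Since $\bbP_\alpha$ is $\sigma$-Baire, some $q\le\bar g$ in $\bbP_\alpha$ decides this coloring. Adding the coloring to $q$ at coordinate $\alpha$ gives an extension of $p\rest(\alpha+1)$ in $\bbP_{\alpha+1}$. Its union with $p$ is as required.

\smallskip
(2) The domain of $\bar g$ is as stated by (1). We check by induction on $\alpha<\beta$ that $\bar g\rest\alpha$ is a condition which forces $(*)_\alpha$ for $\bar g$. If $\alpha\notin M\cap N$, then $\bar g_\alpha$ is empty. If $\alpha\in M\cap N$, then $\bar g\rest\alpha$ forces that $\dom(\bar g_\alpha)$ is closed, by (5) for $\alpha$. It also extends $p\rest\alpha$ for every $p\in g$, so it forces that $\bar g_\alpha$ is a good coloring from the lists.

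\smallskip
(3) Since $\dom(q)\subseteq N_0$, the set $r=q\cup\bar g$ is a function. Suppose $\alpha<\beta$ and $r\rest\alpha\in\bbP_\alpha$. We show that $r\rest\alpha$ forces $(*)_\alpha$ for $r$. It extends both $q\rest\alpha$ and $\bar g\rest\alpha$, and a union of two closed sets is closed. So it suffices to show that $r\rest\alpha$ forces that there is no edge between any
\[
u\in\dom(q_\alpha)\setminus\dom(\bar g_\alpha)\quad\text{and}\quad v\in\dom(\bar g_\alpha)\setminus\dom(q_\alpha).
\]
If such $u,v$ exist, then $\alpha\in M\cap N_0$. As $N_0\subseteq N$, part (2) gives $u\in N_0\setminus M$. As $q\supseteq\bar g|N_0$, we have $v\in(M\cap N)\setminus N_0$.

By $(\dagger)$, it is forced that $v$ has a finite set of neighbors in $N_0$. The conditions of $\bbP_\alpha$ which decide this set form a dense set belonging to $M\cap N$. So some member of $g\cap\bbP_\alpha$ forces it to be a certain finite set $w$. Then $w\in M$, so $w\subseteq M$ and $u\notin w$. Thus $r\rest\alpha$ forces that $u$ and $v$ are not adjacent.

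\smallskip
(4) Given $p$ and countably many dense open sets, take $M,N$ which contain all of them and an $(M,N,\beta)$-generic $g\ni p$. Then $\bar g\le p$ belongs to all the dense open sets. So $\bbP_\beta$ is $\sigma$-Baire.

Next let $N_0\ni\beta$ be suitable. By elementarity, conditions of $\bbP_\beta\cap N_0$ which are compatible in $\bbP_\beta$ are compatible in $\bbP_\beta\cap N_0$. Let $p\in\bbP_\beta$. Take $M,N$ which contain $p,\beta,N_0$, and an $(M,N,\beta)$-generic $g\ni p$. By $(\dagger)$ the values of $\bar g|N_0$ lie in $N_0$, so $\bar g|N_0\in N_0$. The condition $\bar g$ includes this function, so by elementarity some $q\in\bbP_\beta\cap N_0$ includes it. By (3), every extension of $q$ in $N_0$ is compatible with $\bar g$, and hence with $p$. Thus $q$ is a reduction of $p$, and $\bbP_\beta\cap N_0$ is a complete suborder.

Finally, let $A$ be a maximal antichain of $\bbP_\beta$, and take a suitable $N_0\ni A,\beta$. Then $A\cap N_0$ is maximal in $\bbP_\beta\cap N_0$, and therefore in $\bbP_\beta$. So $A\subseteq N_0$.

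\smallskip
(5) Let $A=M\cap N\cap\nu$ and $\delta=M\cap\om_1$. Suppose some $q\le\bar g$ forces that a vertex $v\in\nu\setminus A$ has infinitely many $\dot X_\beta$-neighbors in $A$. Since $\bar g,A,\dot X_\beta\in N$, we may take $q$ and $v$ in $N$.

Choose in $M$ a filtration $\seq{A_\xi\mid\xi<\om_1}$ of $N\cap\nu$. Then $A_\delta=A$. By Fact \ref{EH}(2), there is a $\bbP_\beta$-name $\dot C\in M\cap\calH_\theta$ for a club of $\xi$ such that $A_\xi$ is closed in the subgraph of $\dot X_\beta$ induced on $N\cap\nu$. Choose a suitable $N'\in M$ with $N,\dot C\in N'$.

By (4), $\bbP_\beta\cap N$ is a complete suborder of $\bbP_\beta\cap N'$. By Fact \ref{extend}, $g$ extends to an $(M,N',\beta)$-generic filter $g'$. Comparing domains by (2), we get $\bar g'|N=\bar g$. Now apply (3) to $g'$, with $N'$ and $N$ in the roles of $N$ and $N_0$. It shows that $q\cup\bar g'$ is a condition.

By genericity, $\bar g'$ forces that $\dot C$ is unbounded in $\delta$, and so that $\delta\in\dot C$. Since $v\in(N\cap\nu)\setminus A_\delta$, it forces that $v$ has finitely many neighbors in $A$. This contradicts the choice of $q$.
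\end{proof}

So $\bbP_l$ preserves cofinalities and CH. If $G$ is generic for $\bbP_l$ and $\alpha<l$, then $\bigcup_{p\in G}p_\alpha$ is a good coloring of $X_\alpha$ from the lists $F_\alpha$.

Call a stage $\alpha$ \emph{trivial} if it is forced that $\dot X_\alpha$ has no edges and that $\dot F_\alpha(v)=\om$ for all $v$.

\begin{lemma}\label{stat}
Let $G$ be $(V,\bbP_l)$-generic, $\alpha\le l$, and $G_\alpha=G\cap\bbP_\alpha$. Let $S\subseteq\om_1$ be stationary in $V[G_\alpha]$. Then $S$ is stationary in $V[G]$. If $\alpha<l$ is trivial, then $\diamondsuit(S)$ holds in $V[G]$.
\end{lemma}
\begin{proof}
Let $p\in\bbP_l$, and let $\dot S$ be a $\bbP_\alpha$-name which $p\rest\alpha$ forces to be stationary. Let $\dot C$ and $\dot A$ be $\bbP_l$-names for a club in $\om_1$ and a subset of $\om_1$. Take a suitable $N$ containing these objects and $\alpha$. Take also an increasing continuous chain $\seq{M_\xi\mid\xi<\om_1}$ of countable elementary submodels of $\calH_\chi$ which contain $N$ and all the other parameters, with $\xi\subseteq M_\xi$. Note that $N\subseteq\bigcup_\xi M_\xi$.

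Let $K$ be any $(V,\bbP_\alpha)$-generic filter with $p\rest\alpha\in K$. By Lemma \ref{key}(4), $K\cap N$ is generic for $\bbP_\alpha\cap N$. So in $V[K]$ there are club many $\delta$ such that $M_\delta\cap\om_1=\delta$ and $g_0=K\cap N\cap M_\delta$ is $(M_\delta,N,\alpha)$-generic. Fix such a $\delta$ in the interpretation of $\dot S$. Since $\bbP_\alpha$ is $\sigma$-Baire, $g_0\in V$. By Lemma \ref{key}(1) and (4), some $q\in K$ includes $\bar g_0$ and forces $\delta\in\dot S$.

In $V$, use Fact \ref{extend} to extend $g_0$ to an $(M_\delta,N,l)$-generic filter $g\ni p$. Then $\bar g\rest\alpha=\bar g_0$, so $r=q\cup\bar g$ is a condition below $p$. It forces $\delta\in\dot S\cap\dot C$, which proves the first assertion. It also forces $\dot A\cap\delta=A$ for some $A\in V$.

Now suppose $\alpha$ is trivial. Fix in advance surjections $e_\xi:\om\to\xi$ for $0<\xi<\om_1$. Let $f:\nu\to\om$ be the generic coloring added at stage $\alpha$, and put $d_\xi=\{e_\xi(n)\mid f(\xi+n)=0\}$. The domain of $r_\alpha$ is $M_\delta\cap N\cap\nu$, which is disjoint from $[\delta,\delta+\om)$. As $\alpha$ is trivial, we may extend $r_\alpha$ to this interval in any way we like. In particular we can force $d_\delta=A$. So $\seq{d_\xi\mid\xi\in S}$ is a $\diamondsuit(S)$-sequence in $V[G]$.
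\end{proof}

\begin{prop}\label{ite}
Let $\ka$ be regular with $\ka^\nu=\ka$. There is a coloring iteration of length $\ka$ such that $|\bbP_\ka|\le\ka$ and $\bbP_\ka$ forces:
\begin{enumerate}
\item $\diamondsuit(S)$ holds for every stationary $S\subseteq\om_1$.
\item Every $\aleph_2$-free graph $X$ of size $\le\nu$ satisfies $\List(X)\le\om$.
\end{enumerate}
\end{prop}
\begin{proof}
Each $\bbP_\alpha$ with $\alpha\le\ka$ has size at most $\ka$ and has the $\om_2$-c.c. So up to equivalence there are at most $\ka$ many $\bbP_\alpha$-names for pairs $(X,F)$, where $X$ is a graph on $\nu$ and $F:\nu\to[\nu]^\om$. By bookkeeping, we arrange that every such name is considered at some later stage $\beta$. At that stage, $(\dot X_\beta,\dot F_\beta)$ names $(X,F)$ if $X$ is $\aleph_2$-free in $V^{\bbP_\beta}$, and names an edgeless graph with some lists otherwise. We also make unboundedly many stages trivial.

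Let $G$ be generic. Since $\ka>\nu$ is regular and $\bbP_\ka=\bigcup_{\alpha<\ka}\bbP_\alpha$ has the $\om_2$-c.c., every subset of $\nu$ in $V[G]$ lies in some $V[G_\alpha]$. So (1) follows from Lemma \ref{stat}.

For (2), we may assume that $X$ is a graph on $\nu$ and that the given lists $F$ are subsets of $\nu$. The pair $(X,F)$ is considered at some stage $\beta$. By Fact \ref{EH}(2) and Lemma \ref{stat}, a subgraph of size $\om_1$ which has uncountable coloring number in $V[G_\beta]$ still has it in $V[G]$. Hence $X$ is $\aleph_2$-free in $V[G_\beta]$, and stage $\beta$ colors it from the lists $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Apply Proposition \ref{ite} with $\nu\ge\la$ and $\ka=(2^\nu)^+$. In the extension, suppose all subgraphs of $X$ of size $\le\om_1$ have countable list-chromatic number. Then $X$ is $\aleph_2$-free by Fact \ref{U}(1). So $\List(X)\le\om$ if $|X|\le\nu$.
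\end{proof}

\section{Reflection at large regular cardinals}\label{refl}

In this section $V$ satisfies GCH and $\MAp$, and $\bbR$ is as in Theorem \ref{general}. Put
\[
\tau=|\bbR|+\om_1,\qquad\nu=\tau^+,\qquad\ka=\nu^+.
\]
Let $H$ be $(V,\bbR)$-generic. In $V[H]$ we have CH and $\ka^\nu=\ka$. Let $\bbP=\bbP_\ka\in V[H]$ be given by Proposition \ref{ite}, and let $G$ be $(V[H],\bbP)$-generic. We prove that $V[H][G]$ satisfies $\Ref(\la)$ for all regular $\la\ge\ka$.

The difficult case is $\la=\ka$. Here the statements ``$\delta\in\dot E$'' may be forced by conditions whose supports are unbounded in $\delta$. So we cannot thin out to a single condition, or even to an ordinary $\Delta$-system. Instead we find an $\om_1$-sequence of these conditions which are assembled, along ladders, from one family of disjoint pieces.

For $P\subseteq\ka\times Z$, write $P\rest\gamma=P\cap(\gamma\times Z)$.

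\begin{lemma}\label{pieces}
In $V$, let $|Z|\le\nu$ and let $E\subseteq\ka\cap\Cof(\om)$ be stationary. For $\delta\in E$, let $P_\delta\subseteq\delta\times Z$ have size $\le\tau$. Then there are an increasing continuous sequence $\seq{\delta_\xi\mid\xi<\om_1}$ in $\ka$ with $\delta_0=0$, and sets $B_\xi\subseteq[\delta_\xi,\delta_{\xi+1})\times Z$, such that stationarily many $\xi<\om_1$ satisfy:
\begin{itemize}
\item[$(\ddagger)$] $\delta_\xi\in E$, and $P_{\delta_\xi}=\bigcup_{n<\om}B_{\eta_n}$ for some increasing sequence $\seq{\eta_n\mid n<\om}$ with supremum $\xi$.
\end{itemize}
\end{lemma}
\begin{proof}
Call an elementary submodel $K$ of a large $\calH_\theta$ \emph{full} if $|K|=\nu$, $\nu\cup Z\subseteq K$, $[K]^\tau\subseteq K$, and $K$ contains $Z$ and $\seq{P_\delta\mid\delta\in E}$. Since $\nu^\tau=\nu$, every set of size $\nu$ in $\calH_\theta$ is included in a full model. If $K$ is full, then $K\cap\ka$ is an ordinal, and $P_\delta\rest(K\cap\ka)\in K$ for all $\delta\in E$.

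We first find a root. Take a full $K$, and let $\varepsilon=K\cap\ka$. There are only $\nu$ possible values of $P_\delta\rest\varepsilon$, so one value $P^*\in K$ is taken on a stationary set. Choose $\gamma^*$ with $0<\gamma^*<\varepsilon$ and $P^*\subseteq\gamma^*\times Z$. The set
\[
E_\gamma=\{\delta\in E\mid P_\delta\rest\gamma=P^*\}
\]
is stationary for all $\gamma\in[\gamma^*,\varepsilon)$. By elementarity, it is stationary for all $\gamma\in[\gamma^*,\ka)$.

Let $\bbQ$ consist of the countable approximations $q=\seq{\seq{\delta_\xi\mid\xi\le\sigma},\seq{B_\xi\mid\xi<\sigma}}$ to the required sequences, where $1\le\sigma<\om_1$, $\delta_1=\gamma^*$, $B_0=P^*$ and $|B_\xi|\le\tau$. We call $\sigma$ the \emph{length} and $\delta_\sigma$ the \emph{top} of $q$. Ordered by end-extension, $\bbQ$ is $\sigma$-closed, and the lengths can be made arbitrarily large below $\om_1$. Whether $\xi$ satisfies $(\ddagger)$ can be read off from any condition of length $\ge\xi$. By $\MAp$, it suffices to show that $\bbQ$ forces the set of such $\xi$ to be stationary.

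Let $q_0\in\bbQ$ have top $\varepsilon_0$, and let $\dot C$ be a name for a club in $\om_1$. Take an increasing continuous $\in$-chain of length $\ka$ of models of size $\nu$ containing $\bbQ,q_0,\dot C$, whose successor members are full. Since $E_{\varepsilon_0}\subseteq\Cof(\om)$ is stationary, this chain has full members $K_1\in K_2\in\cdots$ such that the ordinals $\varepsilon_n=K_n\cap\ka$ increase to some $\delta\in E_{\varepsilon_0}$.

We build a descending sequence of conditions $q_n$ of lengths $\sigma_n$, where $q_n\in K_{n+1}$ has top at most $\varepsilon_n$. Given $q_n$, note that
\[
B=P_\delta\cap\big([\varepsilon_n,\varepsilon_{n+1})\times Z\big)
\]
belongs to $K_{n+1}$. Working in $K_{n+1}$, extend $q_n$ by one step so that $B_{\sigma_n}=B$ and the new top is above $\varepsilon_n$. Still in $K_{n+1}$, extend further to a condition $q_{n+1}$ which forces some ordinal in $(\sigma_n,\sigma_{n+1})$ into $\dot C$. The top of $q_{n+1}$ is below $\varepsilon_{n+1}$.

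The limit of the $q_n$ has length $\xi=\sup_n\sigma_n$ and top $\delta$, and it forces $\xi\in\dot C$. Also $P_\delta=B_0\cup\bigcup_nB_{\sigma_n}$. So $\xi$ satisfies $(\ddagger)$.
\end{proof}

\begin{cor}\label{piecesH}
Let $Z\in V$ have size $\le\nu$. The conclusion of Lemma \ref{pieces} holds in $V[H]$ for every stationary $E\subseteq\ka\cap\Cof(\om)$ and all countable sets $P_\delta\subseteq\delta\times Z$. Moreover, the sets $B_\xi$ can be taken countable.
\end{cor}
\begin{proof}
Let $r\in\bbR$ force that $\dot E$ and $\seq{\dot P_\delta\mid\delta\in\dot E}$ are as stated. Since $|\bbR|<\ka$, there is $r^*\le r$ such that $E'=\{\delta\mid r^*\Vdash\delta\in\dot E\}$ is stationary. By hypothesis (3) on $\bbR$, $E'\subseteq\Cof(\om)$ in $V$. For $\delta\in E'$ let
\[
P'_\delta=\{(\alpha,(z,s))\mid s\le r^*\text{ and }s\Vdash(\alpha,z)\in\dot P_\delta\}.
\]
This set has size $\le\tau$. Apply Lemma \ref{pieces} with $Z\times\bbR$ in place of $Z$, and obtain $\delta_\xi$, $B'_\xi$ and a stationary set $S\subseteq\om_1$.

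If $r^*\in H$, let $B_\xi=\{(\alpha,z)\mid\exists s\in H\ (\alpha,(z,s))\in B'_\xi\}$. Then every $\xi\in S$ satisfies $(\ddagger)$ in $V[H]$, and $S$ is still stationary by hypothesis (2). An uncountable $B_\xi$ occurs in none of the unions, so it can be replaced by $\emptyset$.
\end{proof}

\begin{prop}\label{atkappa}
$\Ref(\ka)$ holds in $V[H][G]$.
\end{prop}
\begin{proof}
We work in $V[H]$. Let $p\in\bbP$ force that $\dot E\subseteq\ka\cap\Cof(\om)$ is stationary and that $\dot a_\delta\subseteq\delta$ is countable for $\delta\in\dot E$. Let $E$ be the set of all $\delta$ which some extension of $p$ forces into $\dot E$. It is a stationary subset of $\ka\cap\Cof(\om)$.

For $\delta\in E$ choose $p^\delta\le p$ which forces $\delta\in\dot E$ and decides $\dot a_\delta$, say as $a_\delta$. Intersecting $E$ with a club, we may assume that $p^{\delta'}\in\bbP_\delta$ whenever $\delta'<\delta$ are in $E$.

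View a condition as a subset of $\ka\times(\nu\times\nu)$, and let $Z=(\nu\times\nu)\cup\{*\}$, where $*$ is a new point. Apply Corollary \ref{piecesH} to
\[
P_\delta=(p^\delta\rest\delta)\cup(a_\delta\times\{*\}).
\]
We obtain $\delta_\xi$, countable sets $B_\xi$, and a stationary set $S$ of ordinals satisfying $(\ddagger)$. Put
\[
b_\xi=\{\alpha\mid(\alpha,*)\in B_\xi\},\qquad c_\xi=B_\xi\cap(\ka\times(\nu\times\nu)),\qquad\delta^*=\sup_{\xi<\om_1}\delta_\xi.
\]
For $\xi\in S$ we have:
\begin{itemize}
\item[(a)] $a_{\delta_\xi}\subseteq\bigcup_{\zeta<\xi}b_\zeta$.
\item[(b)] $p^{\delta_\xi}\in\bbP_{\delta^*}$. In particular $p\in\bbP_{\delta^*}$.
\item[(c)] For every $\zeta<\xi$, $p^{\delta_\xi}\rest\delta_\zeta$ is the union of finitely many sets $c_\eta$ with $\eta<\zeta$.
\end{itemize}

\begin{claim}
Some extension of $p$ in $\bbP_{\delta^*}$ forces that $\{\xi\in S\mid p^{\delta_\xi}\in\dot G_{\delta^*}\}$ is stationary.
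\end{claim}
\begin{proof}
Otherwise there is a $\bbP_{\delta^*}$-name $\dot C$ for a club which $p$ forces to be disjoint from this set. Choose $N$ and $M$ as in Section \ref{iter}, both containing $\dot C$ and $\seq{\delta_\eta,c_\eta\mid\eta<\om_1}$, such that $\xi=M\cap\om_1\in S$. Put $\delta=\delta_\xi$. Let $\seq{D_n\mid n<\om}$ list the dense subsets of $\bbP_{\delta^*}\cap N$ which lie in $M$, and let $\seq{\xi_n\mid n<\om}$ list $\xi$.

We construct a descending sequence of conditions $q_n\in M\cap N$ and increasing ordinals $\zeta_n<\xi$ such that
\[
q_n\in\bbP_{\delta_{\zeta_n}},\qquad q_n\le p^\delta\rest\delta_{\zeta_n},\qquad q_{n+1}\in D_n,\qquad\zeta_{n+1}>\xi_n.
\]
Start with $q_0=\emptyset$ and $\zeta_0=0$. Given $q_n$ and $\zeta_n$, choose in $M$ a countable $M'\prec\calH_\theta$ containing $q_n,\zeta_n,\xi_n,D_n$ and $\seq{\delta_\eta,c_\eta\mid\eta<\om_1}$. Let $\zeta_{n+1}=M'\cap\om_1<\xi$.

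By Lemma \ref{basic}, $q'=q_n\cup(p^\delta\rest\delta_{\zeta_{n+1}})$ is a condition. By (c), it belongs to $M'\cap N$. So it has an extension $q_{n+1}\in D_n\cap M'$. Since $M'\cap\delta^*\subseteq\delta_{\zeta_{n+1}}$, we have $q_{n+1}\in\bbP_{\delta_{\zeta_{n+1}}}$. This completes the construction.

The $q_n$ generate an $(M,N,\delta^*)$-generic filter $g$. By Lemma \ref{key}(2), $\bar g$ is a condition, and by genericity it forces $\xi\in\dot C$. By construction $\bar g\in\bbP_\delta$ and $\bar g\le p^\delta\rest\delta$. Hence $\bar g\cup p^\delta$ is a condition in $\bbP_{\delta^*}$. It extends $p$, and it forces both $\xi\in\dot C$ and $p^{\delta_\xi}\in\dot G_{\delta^*}$. This is a contradiction.
\end{proof}

Suppose $G$ contains a condition as in the claim. By Lemma \ref{stat}, the set $\{\xi\in S\mid p^{\delta_\xi}\in G\}$ is stationary in $V[H][G]$. For each $\xi$ in this set, $\delta_\xi$ lies in the interpretation of $\dot E$, and $\dot a_{\delta_\xi}$ is interpreted as $a_{\delta_\xi}$. By (a), the $\delta_\xi$ and $b_\xi$ witness this instance of $\Ref(\ka)$. As $p$ was arbitrary, the proposition follows.
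\end{proof}

Above $\ka$ the forcing is small, and we only have to count names.

\begin{prop}\label{above}
$\Ref(\la)$ holds in $V[H][G]$ for every regular $\la>\ka$.
\end{prop}
\begin{proof}
We work in $V$, with a dense subset $\bbW$ of $\bbR*\dot\bbP$ of size at most $\ka$. The poset $\bbW$ has the $\tau^+$-c.c. It preserves stationary subsets of $\om_1$ and keeps uncountable cofinalities uncountable. For a set $B$ of ordinals there are, up to equivalence, at most $(|B|+\ka)^\tau$ many $\bbW$-names for countable subsets of $B$.

We write each $\gamma<\la$ as an increasing union $\bigcup_{i<\sigma}B^\gamma_i$ as follows.
\begin{itemize}
\item If $\la=\rho^+$ with $\cf(\rho)\le\tau$, let $\sigma=\cf(\rho)$ and arrange that $|B^\gamma_i|<\rho$. Here $\rho$ is a singular cardinal above $\ka$.
\item Otherwise let $\sigma=1$ and $B^\gamma_0=\gamma$.
\end{itemize}
Let $\calN_\gamma$ be a set of representatives for the names for countable subsets of $B^\gamma_i$, for all $i<\sigma$. By GCH, $|\calN_\gamma|<\la$ in both cases. Enumerate $\bigcup_{\gamma<\la}\calN_\gamma$ as $\seq{\dot y_\beta\mid\beta<\la}$. For club many $\delta$,
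\begin{equation}\label{enum}
\bigcup_{\gamma<\delta}\calN_\gamma\subseteq\{\dot y_\beta\mid\beta<\delta\}.
\end{equation}

Let $w\in\bbW$ force that $\dot E\subseteq\la\cap\Cof(\om)$ is stationary, and let $\dot a_\delta$ name a countable subset of $\delta$. Let $E$ be the stationary set of those $\delta$ which satisfy \eqref{enum} and are forced into $\dot E$ by some extension of $w$. Then $E\subseteq\Cof(\om)$ in $V$.

Fix $\delta\in E$, an increasing sequence $\seq{\gamma_n\mid n<\om}$ with supremum $\delta$, and $w_\delta\le w$ forcing $\delta\in\dot E$. If $\sigma\le\om$, let $J=\sigma$. If $\sigma$ is uncountable, it keeps uncountable cofinality. So we can extend $w_\delta$ to force, for one $i<\sigma$, that $\dot a_\delta\cap\gamma_n\subseteq B^{\gamma_n}_i$ for all $n$. In this case let $J=\{i\}$.

In both cases $w_\delta$ forces that $\dot a_\delta$ is the union of the countably many sets $\dot a_\delta\cap B^{\gamma_n}_i$ for $n<\om$ and $i\in J$. By \eqref{enum}, there is a countable $c_\delta\subseteq\delta$ with
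\[
w_\delta\Vdash\dot a_\delta\subseteq\bigcup_{\beta\in c_\delta}\dot y_\beta.
\]

Since $|\bbW|<\la$, there are $w^*$ and a stationary $E'\subseteq E$ with $w_\delta=w^*$ for all $\delta\in E'$. By Fact \ref{MA}(2), we can apply $\Ref(\la)$ in $V$ to $\seq{c_\delta\mid\delta\in E'}$. This gives $\delta_\xi$, countable sets $b_\xi$, which we may take to be subsets of $\la$, and a stationary $S\subseteq\om_1$. The set $S$ remains stationary in the extension. So $w^*$ forces that the $\delta_\xi$ and the countable sets $\bigcup_{\beta\in b_\xi}\dot y_\beta$ witness $\Ref(\la)$ for $\dot E$ and the $\dot a_\delta$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{general}}\label{final}

\begin{proof}[Proof of Theorem \ref{general}]
We keep the notation of Section \ref{refl}. The poset $\bbP$ is $\sigma$-Baire and has the $\om_2$-c.c.\ by Lemma \ref{key}. Work in $V[H][G]$. By Proposition \ref{ite}(1) and Fact \ref{U}(1), a graph is $\aleph_2$-free if all its subgraphs of size $\le\om_1$ have countable list-chromatic number. So it suffices to prove, by induction on $|X|$, that every $\aleph_2$-free graph $X$ satisfies $\List(X)\le\om$.

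If $|X|\le\nu$, this is Proposition \ref{ite}(2).

Suppose $|X|=\la\ge\ka$ is regular. Then $\Ref(\la)$ holds by Propositions \ref{atkappa} and \ref{above}. By Lemma \ref{club}, $X$ has a filtration by closed sets. The induction hypothesis and Fact \ref{U}(2) give $\List(X)\le\om$.

Suppose $|X|>\ka$ is singular. We have forced over a model of GCH with a poset of size at most $\ka$, so $2^\rho=\rho^+$ for all $\rho\ge\ka$. The induction hypothesis and Fact \ref{U}(3) give $\List(X)\le\om$.
\end{proof}

The best known way to violate SCH, Prikry forcing, changes an uncountable cofinality to $\om$ and so cannot serve as $\bbR$. We use instead the extender based forcings at a cardinal which is already singular.

\begin{fact}\label{gitik}
Suppose GCH, and let $\mu$ be the supremum of an increasing $\om$-sequence of strong cardinals.
\begin{enumerate}
\item \textup{(Gitik--Magidor \cite{GM}; see \cite[Section 2]{Gitik})} For every regular $\la>\mu^+$ there is a cofinality preserving poset which adds no bounded subsets of $\mu$ and forces $\mu^{\aleph_0}\ge\la$.
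\item \textup{(Gitik; see \cite[Section 4]{PRS})} There is a $\mu^{++}$-c.c.\ poset which preserves $\mu^+$ and forces that $\mu=\aleph_\om$ and $\aleph_\om^{\aleph_0}=\aleph_{\om+2}$. Every bounded subset of $\mu$ in the extension lies in an intermediate extension by a $\sigma$-closed poset.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem \ref{main}]
Start from two supercompact cardinals. We may assume GCH (\cite{Menas}). Levy collapse the smaller one to $\om_2$, and call the resulting model $V$. It satisfies GCH and, by Fact \ref{MA}(1), $\MAp$. The larger cardinal is still supercompact, so it is a limit of strong cardinals. Take $\mu$ and $\bbR$ as in Fact \ref{gitik}(2).

The description of the bounded subsets of $\mu$ shows that $\bbR$ adds no reals and preserves stationary subsets of $\om_1$. It also shows that regular uncountable cardinals below $\mu$ keep uncountable cofinality. The regular cardinals above $\mu$ stay regular. So $\bbR$ satisfies the hypotheses of Theorem \ref{general}.

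Hence $V^{\bbR}$ has an extension which satisfies $\RP(\List)$ and has the same cardinals and the same countable sequences of ordinals. In it we still have $2^{\aleph_0}=\aleph_1$ and $\aleph_\om^{\aleph_0}=\aleph_{\om+2}$.
\end{proof}

Other choices of $\bbR$ give further results.

\begin{cor}\label{more}
Suppose GCH and $\MAp$.
\begin{enumerate}
\item Let $\mu$ be as in Fact \ref{gitik}, and let $\la$ be any cardinal. Then $\RP(\List)+\mathrm{CH}+\mu^{\aleph_0}\ge\la$ holds in a cofinality preserving extension.
\item Let $\rho$ be any uncountable cardinal. Then $\RP(\List)+\square_\rho$ holds in a cofinality preserving extension.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), apply Theorem \ref{general} to the poset of Fact \ref{gitik}(1). For (2), apply it to the usual poset for adding a $\square_\rho$-sequence, which has size $\rho^+$ and adds no new $\rho$-sequences. A $\square_\rho$-sequence remains one in every extension which preserves cardinals.
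\end{proof}

In these models $2^{\om_1}>|\bbR|$, because each trivial stage of the iteration adds a new subset of $\om_1$. The next proposition, which is a direct consequence of a theorem of Shelah, shows that $\aleph_\om$ cannot be a strong limit in any model of the theory in Theorem \ref{main}.

\begin{prop}\label{stronglimit}
Suppose $\RP(\List)$, and suppose $\aleph_\om$ is a strong limit cardinal. Then $2^{\aleph_\om}$ is not the successor of a regular cardinal.
\end{prop}
\begin{proof}
Let $\mu=\aleph_\om$, and suppose $2^\mu$ is the successor of a regular cardinal. By Shelah \cite[Section 3]{Sh898}, there are countably infinite sets $a_\alpha\subseteq\mu$ for $\alpha<2^\mu$ such that any $\om_1$ of them can be made pairwise disjoint by deleting finitely many points from each.

Let $X$ be the bipartite graph on $\mu$ together with new vertices $v_\alpha$ ($\alpha<2^\mu$), where the set of neighbors of $v_\alpha$ is $a_\alpha$. By Fact \ref{EH}(1), $X$ is $\aleph_2$-free. Since countable coloring number implies countable list-chromatic number, $\RP(\List)$ gives $\List(X)\le\om$.

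Let $\seq{c_\alpha\mid\alpha<2^\mu}$ list all functions from $\mu$ to $\om$. Give $u\in\mu$ the list $\{u\}\times\om$, and give $v_\alpha$ the list $\{(u,c_\alpha(u))\mid u\in a_\alpha\}$. Any coloring from these lists has the form $u\mapsto(u,c_\alpha(u))$ on $\mu$, for some $\alpha$. Then every color in the list of $v_\alpha$ is used by one of its neighbors. So $\List(X)>\om$, a contradiction.
\end{proof}

We end with two questions which our method leaves open.

\begin{question}
Is $\RP(\List)$ consistent with $2^\mu>\mu^+$ for a singular strong limit cardinal $\mu$? For $\mu=\aleph_\om$, the first value not excluded by Proposition \ref{stronglimit} is $\aleph_{\om+\om+1}$.
\end{question}

\begin{question}
Is $\RP(\List)$ consistent with the failure of SCH at a proper class of cardinals?
\end{question}

\end{document}
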